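\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{assp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
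\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\title[Weyl law for non-selfadjoint boundary problems]{Almost sure Weyl law for non-selfadjoint elliptic boundary problems with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a strongly elliptic operator of order $2m$ with complex coefficients, with Dirichlet conditions on an arbitrary bounded open subset of $\R^d$. We prove that, once a real Gaussian potential is added, its large eigenvalues are almost surely distributed in the complex plane according to the Weyl law. The potential may be smooth and arbitrarily small. The leading coefficients form a complex symmetric matrix and may be discontinuous: their mean oscillation at scale $r$ need only be $o(1/|\log r|)$ in measure. Neumann, Robin and mixed conditions are allowed on Lipschitz domains.
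\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Let $d,m\geq 1$ and let $\Omega\subset\R^d$ be a nonempty bounded open set. Given complex-valued functions $a_{\alpha\beta}\in L^\infty(\Omega)$, $|\alpha|=|\beta|=m$, we introduce the form and the symbol
\[
\fa^0(u,v):=\sum_{|\alpha|=|\beta|=m}\int_\Omega a_{\alpha\beta}\,\partial^\alpha u\,\overline{\partial^\beta v}\,dx,
\qquad
p(x,\xi):=\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}(x)\,\xi^{\alpha+\beta}.
\]
Let $P$ be the operator on $L^2(\Omega)$ associated with a sesquilinear form $\fa=\fa^0+\fa^1$ on a space $\cV\subset H^m(\Omega)$. The space $\cV$ encodes the boundary conditions and $\fa^1$ collects the terms of lower order. For $0<h\leq1$ we write
\[
|u|_h(x):=\Big(\sum_{|\alpha|\leq m}|(h\partial)^\alpha u(x)|^2\Big)^{1/2},
\qquad \|u\|_h:=\big\|\,|u|_h\big\|_{L^2(\Omega)}.
\]

\begin{assp}\label{A1}
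The following conditions hold.
\begin{enumerate}
\item \textbf{Boundary conditions:} Either $\cV=H^m_0(\Omega)$, with no condition on $\Omega$; or $\Omega$ is a Lipschitz domain and $\cV\supset H^m_0(\Omega)$ is a closed subspace of $H^m(\Omega)$, stable under complex conjugation and under multiplication by $C^\infty(\R^d)$.
\item \textbf{Leading part:} $a_{\alpha\beta}=a_{\beta\alpha}$, and there are $c,C>0$ such that
\[
\re\fa^0(u,u)\geq c\|u\|^2_{H^m}-C\|u\|_{L^2}^2,\qquad u\in\cV.
\]
\item \textbf{Lower order part:} $h^{2m}|\fa^1(u,v)|\leq Ch\|u\|_h\|v\|_h$ for $u,v\in\cV$ and $0<h\leq1$.
\end{enumerate}
\end{assp}

Condition (3) is met by every sum of terms $\int a_{\alpha\beta}\partial^\alpha u\,\overline{\partial^\beta v}$ with bounded complex coefficients, $|\alpha|,|\beta|\leq m$ and $|\alpha|+|\beta|<2m$. Under Assumption \ref{A1}, $P$ has compact resolvent, and $\re p(x,\xi)\geq c|\xi|^{2m}$ for almost every $x$ (see Section \ref{S:forms}). The \emph{Weyl measure} of $P$ is the locally finite measure on $\C$ given by
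\[
\mu(\Gamma):=(2\pi)^{-d}\operatorname{vol}\{(x,\xi)\in\Omega\times\R^d;\ p(x,\xi)\in\Gamma\}.
\]
It satisfies $\mu(\lambda\Gamma)=\lambda^{d/2m}\mu(\Gamma)$ for $\lambda>0$. We measure the roughness of the coefficients and of the boundary by a single function.

\begin{defn}
For $x\in\Omega$ and $0<r\leq1/2$, set
\[
\osc(x,r):=r^{-d}\sum_{|\alpha|=|\beta|=m}\int_{B(x,r)}|a_{\alpha\beta}(y)-a_{\alpha\beta}(x)|\,dy
\]
if $B(x,r)\subset\Omega$, and $\osc(x,r):=+\infty$ otherwise. We put
\[
\omega(r):=r+\sup_{0<s\leq r}\int_\Omega\min\big(1,|\log s|\osc(x,s)\big)\,dx .
\]
\end{defn}

\begin{assp}\label{A2}
$\omega(r)\to0$ as $r\to0$. Equivalently, $|\log r|\osc(\cdot,r)\to0$ in measure on $\Omega$.
\end{assp}

Without the factor $|\log r|$ this would hold for all bounded coefficients, by Lebesgue's differentiation theorem. Assumption \ref{A2} puts no restriction on $\partial\Omega$.

We now describe the perturbation. Fix an open cube of side $R_0$ containing $\overline\Omega$, and view $\Omega$ as a subset of $\T:=(\R/R_0\Z)^d$. For $k\in\Z^d$ let $|k|:=\max_i|k_i|$ and $e_k(x):=\cos(2\pi k\cdot x/R_0)+\sin(2\pi k\cdot x/R_0)$. The $e_k$ form an orthonormal basis for the normalized measure on $\T$. Let
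\[
\gamma:=\frac{1}{72(d+2)^2}.
\]

\begin{assp}\label{A3}
$V=\sum_{k\in\Z^d}\sigma_kg_ke_k$, where the $g_k$ are independent real standard Gaussian variables and
\[
\sum_k\sigma_k<\infty,\qquad \sigma_k\geq c\,(2+|k|)^{-\kappa(|k|)},
\]
for some $c>0$ and some nondecreasing function $\kappa\geq1$ with $\kappa(r^{-8})=\mathcal O(\omega(r)^{-\gamma})$ as $r\to0$.
\end{assp}

A constant $\kappa$ is always admissible. For instance one may take $\sigma_k=\varepsilon(2+|k|)^{-s}$ with any $\varepsilon>0$ and $s>d$. The potential $V$ is almost surely bounded, and we denote by $(\lambda_j)$ the eigenvalues of $P+V$, repeated according to algebraic multiplicity.

\begin{thm}\label{T:main}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. There is a constant $C$ such that, almost surely, there exists $\lambda_*$ with the following property. For all $\lambda\geq\lambda_*$ and all $1$-Lipschitz functions $\varphi:\C\to\R$ vanishing outside the unit disc,
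\[
\Big|\lambda^{-\frac d{2m}}\sum_j\varphi(\lambda_j/\lambda)-\int\varphi\,d\mu\Big|\leq C\,\omega\big(\lambda^{-\frac1{4m}}\big)^{\gamma}.
\]
\end{thm}

\begin{cor}\label{C:count}
Under the same assumptions, almost surely, every bounded Borel set $\Gamma\subset\C$ with $\mu(\partial\Gamma)=0$ satisfies
\begin{equation}\label{E:weyl}
\#\{j;\ \lambda_j\in\lambda\Gamma\}=\lambda^{\frac d{2m}}\big(\mu(\Gamma)+o(1)\big),\qquad\lambda\to+\infty.
\end{equation}
When $\Gamma$ is the unit disc, the term $o(1)$ is $\mathcal O(\omega(\lambda^{-1/4m})^{\gamma/2})$.
\end{cor}

\begin{cor}\label{C:smooth}
Let $P$ satisfy Assumptions \ref{A1} and \ref{A2}. There is a Gaussian random element $V$ of $C^\infty(\T;\R)$ such that, for every $V_0\in L^\infty(\Omega;\C)$, the eigenvalues of $P+V_0+V$ almost surely satisfy \eqref{E:weyl}. In particular, the potentials for which the Weyl law holds are prevalent and dense in $C^\infty(\T;\R)$.
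\end{cor}

The closest earlier result is the theorem of Bordeaux Montrieux and Sj\"ostrand \cite[Theorem 1.1]{BMS}. It gives the almost sure Weyl law for an elliptic operator on a \emph{closed} manifold with \emph{smooth} coefficients, perturbed by a complex Gaussian potential. It also requires that the whole operator be equal to its transpose, and that $\arg p$ be nondegenerate in the directions bounding the sector where eigenvalues are counted. To our knowledge, the corresponding question for boundary problems with a non-real symbol, the setting of Weyl's original theorem, was open in dimension $d\geq2$, even for $-\partial_1^2-(1+i)\partial_2^2$ on a disc.

Theorem \ref{T:main} answers this question on every bounded open set. In addition it allows discontinuous coefficients, lower order terms with no symmetry and real potentials, and it needs no nondegeneracy of $\arg p$. In its own setting, \cite{BMS} has a better exponent in the remainder and asks only that $p$ omit a direction. We make no claim that $\gamma$ is optimal, and we do not know whether Assumption \ref{A2} can be removed.

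\begin{exmp}
Let $P=-\operatorname{div}A\nabla+\beta\cdot\nabla$ with Dirichlet conditions and $\beta\in L^\infty(\Omega;\C^d)$. Suppose that $A(x)$ is bounded, complex symmetric, $\re A\geq c>0$, and that $A$ is locally constant outside a closed null set. This describes a composite of absorbing anisotropic materials. Theorem \ref{T:main} applies whatever the shape of the interfaces. If the interfaces and $\partial\Omega$ have upper Minkowski dimension less than $d$, the error is a negative power of $\lambda$.
\end{exmp}

\begin{exmp}
The perturbation cannot be omitted, as a classical change of variable shows. Let $P=-(e^{-ix}\frac d{dx})^2$ on $(0,\frac12)$ with Dirichlet conditions, and let $y(x)=\int_0^xe^{is}ds$. The eigenfunctions are $\sin(\pi jy(x)/y(\frac12))$, $j\geq1$, so all eigenvalues lie on the ray $\arg z=-\frac12$. But $p=e^{-2ix}\xi^2$, so $\mu$ has a positive density in the whole sector $-1<\arg z<0$.
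\end{exmp}

\section{Related results and comments}

\subsection{Related results}
For selfadjoint Dirichlet problems, the Weyl law holds with bounded measurable coefficients on any bounded open set; see Birman and Solomyak \cite{BS}. It fails in general for non-real symbols \cite{Seeley}. Agranovich and Markus \cite{AM} obtained the order of growth of the counting function under additional hypotheses, and gave examples with unusual asymptotics. Agranovich, Denk and Faierman \cite{ADF} studied resolvent traces and the moduli of eigenvalues for non-selfadjoint boundary problems with continuous leading coefficients.

That random perturbations restore the Weyl law was discovered by Hager \cite{Hager} in dimension one, and extended by Hager and Sj\"ostrand \cite{HS}. Sj\"ostrand treated random potentials on $\R^d$ \cite{Sj1} and on closed manifolds \cite{Sj2}. Bordeaux Montrieux \cite{BM} proved almost sure asymptotics for large eigenvalues on the circle, which led to \cite{BMS}. Bertoni \cite{Bertoni} recently treated random potentials for smooth symbols on quantized tori. These works rely on smooth symbols; see \cite{Vogel} for a survey.

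Our proof uses several known ideas. From \cite{Sj1} we take the general plan: find one potential with a large determinant, and pass to random potentials by complex analysis. The role of complex symmetry also goes back to that paper. The use of a truncated determinant as a deterministic equivalent is due to Basak, Paquette and Zeitouni \cite{BPZ}; see also \cite{VZ}. No\"el \cite{Noel}, for twisted Toeplitz matrices with full random matrix noise, replaces a rough symbol by a regular one at a scale which is a power of $h$, and treats the singular set as a contribution of small relative rank. Section \ref{S:freeze} uses a version of this device. Finally, the last step of Lemma \ref{L:cube} is an operator form of a fact from control theory: the structured singular value of a complex symmetric matrix equals its norm \cite{YK}. It rests on Takagi's antilinear eigenvalue problem \cite{GP}.

\subsection{Comments on the hypotheses of Theorem \ref{T:main}}
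In the Dirichlet case, the condition $a_{\alpha\beta}=a_{\beta\alpha}$ is only a normalization when the differences $a_{\alpha\beta}-a_{\beta\alpha}$ are Lipschitz. Indeed, for Lipschitz $a$ and $f,g\in H^1_0(\Omega)$,
\[
\int a\,(\partial_if\,\partial_jg-\partial_jf\,\partial_ig)=\int f\,(\partial_ja\,\partial_ig-\partial_ia\,\partial_jg).
\]
After $m$ such exchanges of derivatives, the antisymmetric part of $\fa^0$ can be moved into $\fa^1$. By G\aa rding's inequality, the theorem therefore covers every uniformly strongly elliptic Dirichlet problem in divergence form with Lipschitz leading coefficients and bounded lower order ones. When $m=1$ and $\Omega$ is Lipschitz, a Robin term $\int_{\partial\Omega}\beta u\bar v$ with bounded complex $\beta$ is also allowed in $\fa^1$, by the trace theorem in $W^{1,1}$.

Assumption \ref{A2} holds if there is an open set $\Omega_0\subset\Omega$ of full measure such that
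\[
\sup_{|y|\leq r}\|a_{\alpha\beta}(\cdot+y)-a_{\alpha\beta}\|_{L^1(K)}=o(1/|\log r|)\qquad\text{for all compact }K\subset\Omega_0.
\]
This includes coefficients that are, locally in $\Omega_0$, Dini continuous, of bounded variation, or in $W^{s,1}$ for some $s>0$. For a rate, let $\Omega_r=\{x\in\Omega;\ \dist(x,\partial\Omega)>r\}$. If $|\Omega\setminus\Omega_r|$ and the above supremum with $K=\Omega_r$ are $\mathcal O(r^\theta)$, $0<\theta\leq 1$, then $\omega(r)=\mathcal O(r^\theta|\log r|)$.

\subsection{Outline of the proof}
We study $h^{2m}(P+V)-z$ for $|z|<2$ and $h\to0$. Section \ref{S:tools} introduces a determinant whose zeros are the eigenvalues.

In Section \ref{S:reg} we construct a real potential, small in measure, which makes the resolvent at $z$ polynomially bounded. It consists of thin high walls that cut $\Omega$ into cells, and of a small correction in each cell. No regularity of the coefficients is used there.

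In Section \ref{S:freeze} we freeze the coefficients on most cubes of diameter $\sqrt h$ and obtain a normal model operator. The remaining set, which includes a neighbourhood of the boundary, may shrink arbitrarily slowly. It will be controlled by subharmonicity in $z$ alone.

In Section \ref{S:log} we compare the random determinant and the model determinant with a truncated determinant of the unperturbed operator. Each small singular value costs a single factor $|\log h|$, which is what Assumption \ref{A2} can absorb. Section \ref{S:proof} concludes by the Borel--Cantelli lemma. Two elementary lemmas are proved in the Appendix.

\subsection*{Notations}
We write $n:=d+2$, $\D:=\{|z|<2\}$ and $\zeta:=z+1$, and $dz$ is the Lebesgue measure on $\C$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm, and
\[
\|S\|_{(r)}:=\big(h^d\tr|S|^r\big)^{1/r}
\]
is the normalized Schatten norm. We set $P_h:=h^{2m}P$, $\fa_h:=h^{2m}\fa$, $\fa_h^0:=h^{2m}\fa^0$, and $P_h^0$ is the operator associated with $\fa^0_h$ on $\cV$. We put $\omega_h:=\omega(\sqrt h)\geq\sqrt h$. Throughout, $h$ is sufficiently small. The smallness threshold and the constants $c,C>0$ are deterministic and independent of $z\in\D$ and of the cubes considered; the constants do not depend on $h$.

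\section{Semiclassical estimates and determinants}\label{S:tools}

\subsection{Forms and Schatten norms}\label{S:forms}
Testing Assumption \ref{A1}(2) on $e^{itx\cdot\xi}\psi(x)$, with $\psi\in C_c^\infty(\Omega)$ and $t\to\infty$, gives $\re p(x,\xi)\geq c|\xi|^{2m}$ for almost every $x$. We modify the coefficients on a null set so that they are bounded and satisfy this inequality everywhere.

There is an extension operator $E:\cV\to H^m(\R^d)$ which is bounded for both the $L^2$ and the $H^m$ norms: extension by zero, or Stein's operator \cite[Chapter VI]{Stein}. By the Fourier transform,
\begin{equation}\label{E:ext}
\|u\|_h\leq C\|\langle hD\rangle^mEu\|\leq C\big(\|u\|+h^m\|u\|_{H^m}\big)\leq C\|u\|_h,
\end{equation}
where $\langle hD\rangle=(1-h^2\Delta)^{1/2}$. Assumption \ref{A1} then gives
\begin{equation}\label{E:coer}
\re\fa_h^0(u,u)+\tfrac12\|u\|^2\geq c\|u\|_h^2,\qquad \re\fa_h(u,u)+\tfrac12\|u\|^2\geq c\|u\|_h^2.
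\end{equation}
We equip $\cV$ with $\|\cdot\|_h$ and denote its antidual by $\cV^*$. The operators
\[
T:=(P_h+1)^{-1},\qquad T^0:=(P^0_h+1)^{-1}
\]
and their adjoints have norm at most $2$ on $L^2$, and at most $C$ from $\cV^*$ to $\cV$. Moreover $\|T-T^0\|\leq Ch$.

Let $\chi\in C^\infty(\R^d;[0,1])$ satisfy $|(h\partial)^\alpha\chi|\leq\varepsilon$ for $1\leq|\alpha|\leq m$. Leibniz' rule gives
\begin{equation}\label{E:comm}
|\fa^0_h(\chi u,v)-\fa^0_h(u,\chi v)|\leq C\varepsilon\int_{\Omega\cap\operatorname{supp}\nabla\chi}|u|_h|v|_h .
\end{equation}

The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon} states that for $r\geq2$,
\[
\tr|b(x)g(D)|^r\leq(2\pi)^{-d}\|b\|^r_{L^r}\|g\|_{L^r}^r\quad\text{on }L^2(\R^d).
\]
On a cubic torus of side $\varrho$, the same interpolation between $r=2$ and $r=\infty$ gives the bound $\varrho^{-d}\|b\|_{L^r}^r\sum_\xi|g(\xi)|^r$, the sum being over the dual lattice. Hence
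\begin{equation}\label{E:kss}
\|b\langle hD\rangle^{-1}\|_{(r)}\leq C\|b\|_{L^r},\qquad r\in\{n-1,n\},
\end{equation}
on $\R^d$ and on tori of side at least $h$. Together with \eqref{E:ext}, this shows that for the same $r$,
\begin{equation}\label{E:schatten}
\|bG\|_{(r)}\leq C\|b\|_{L^r(\Omega)}\|G\|_{L^2\to\cV}.
\end{equation}

\subsection{A polynomial regularization of the determinant}
We refer to \cite[Chapters 1, 3 and 9]{Simon} for Fredholm determinants. Fix a Taylor polynomial $\Theta$ of $\exp(\sum_{j=1}^{n-1}w^j/j)$, of degree at least $n-1$ and so large that $\Theta$ has no zero in $|w|\leq19$. Set
\[
\Phi(w):=(1-w)\Theta(w)=1+\mathcal O(w^n),
\]
and let $n_0\geq n$ be the degree of $\Phi$. If $\|S\|_{(n)}<\infty$, then $\Phi(S)-I$ is of trace class. The power series of $1/\Theta$ shows that
\begin{equation}\label{E:theta}
\|\Theta(S)^{-1}\|\leq C\qquad\text{if }\|S\|\leq18.
\end{equation}
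Suppose that $\|S\|_{(n)},\|S'\|_{(n)}\leq C$ and $\|S\|,\|S'\|\leq C\rho$, with $\rho\geq1$. Telescoping each $S^j-S'^j$ and using H\"older's inequality, we get
\begin{equation}\label{E:lip}
\|\Phi(S)-\Phi(S')\|_{(1)}\leq C\rho^{n_0-n}\|S-S'\|_{(n)}.
\end{equation}
The polynomial growth in $\rho$ is the reason for this choice of $\Phi$.

\begin{lem}\label{L:zeros}
Let $\|q\|_{L^\infty}\leq1/4$. The zeros in $\D$ of the entire function $z\mapsto\det\Phi((\zeta-q)T)$ are the eigenvalues of $P_h+q$ in $\D$, with their algebraic multiplicities.
\end{lem}

\begin{proof}
Let $T_q:=T(I+qT)^{-1}=(P_h+q+1)^{-1}$. Then
\[
\Phi((\zeta-q)T)=\Theta((\zeta-q)T)\,(I-\zeta T_q)\,(I+qT),
\]
and the outer factors are invertible. This identifies the zeros. Let $z_0$ be one of them, let $\Pi$ be the Riesz projection of $T_q$ at $1/\zeta_0$, and let $F(z):=I-\zeta T_q\Pi$. Since $I-\zeta T_q=(I-\zeta T_q(I-\Pi))F(z)$, the product above has the form $A(z)F(z)B$, with $A(z)$ and $B$ invertible near $z_0$. Its determinant is $\det(A(z)B)\det(B^{-1}F(z)B)$. The first factor is holomorphic and nonzero, and the second equals $(1-\zeta/\zeta_0)^{\operatorname{rank}\Pi}$.
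\end{proof}

\subsection{Truncated determinants}
If $X-I$ is compact and $0\leq s<1$, let $\cN(X,s)$ be the number of eigenvalues of $|X|$ in $[0,s)$. If $X-I$ is of trace class, let
\[
\cL_s(X):=h^d\tr\log\max(|X|,s).
\]
Thus $\cL_0(X)=h^d\log|\det X|$, and $\cL_s$ is additive over orthogonal sums. For $0\leq s'<s<1$ we have
\begin{align}
\cL_s(X)-\cL_{s'}(X)&=h^d\int_{s'}^s\cN(X,t)\,\frac{dt}t,\label{E:L1}\\
|\cL_s(X)-\cL_s(X')|&\leq s^{-1}\|X-X'\|_{(1)},\label{E:L2}\\
\cL_s(X)&\leq\|X-I\|_{(1)}.\label{E:L3}
\end{align}
The identity \eqref{E:L1} is checked on each eigenvalue. For matrices, \eqref{E:L2} follows from Mirsky's inequality $\sum_j|s_j(X)-s_j(X')|\leq\tr|X-X'|$ for singular values, and the general case follows by finite rank approximation. Taking $X'=I$ and $s\to1$, and using monotonicity in $s$, gives \eqref{E:L3}.

\section{Construction of a regularizing potential}\label{S:reg}

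This section uses only Assumption \ref{A1}.

\begin{prop}\label{P:reg}
For every $z\in\D$ there is a real trigonometric polynomial $\tW=\sum_{|k|\leq h^{-4}}w_ke_k$ with
\[
\|\tW\|_{L^\infty(\T)}\leq5,\qquad\|\tW\|_{L^n(\T)}\leq Ch^{1/(8n^2)},
\]
such that $\|(P_h+\tW+q-z)^{-1}\|\leq Ch^{-1/2}$ whenever $\|q\|_{L^\infty}\leq h$.
\end{prop}

Let $\ell:=h^{-1/(4n)}$. In this section, $Q$ runs over the open cubes of a grid of side $\ell h$ which meet $\Omega$. For $0\leq j\leq6n+1$ put
\[
Q(j):=\{x\in Q;\ \dist(x,\partial Q)>j\sqrt\ell\,h\},\qquad\Sigma_j:=\Omega\setminus\bigcup_QQ(j).
\]
The \emph{wall} is $W_0:=4\cdot\mathbf 1_{\Sigma_{6n+1}}$. Since $\Omega$ is bounded, $|\Sigma_{6n+1}|\leq C\ell^{-1/2}$.

\subsection{The problem in one cell}
Let $\cV_Q$ be the space of $u\in\cV$ that vanish almost everywhere outside $Q$. It is closed in $\cV$ and contains $C_c^\infty(Q\cap\Omega)$. Let $P_Q$ be the operator on $L^2(Q\cap\Omega)$ associated with $\fa^0_h$ on $\cV_Q$. If $J$ denotes complex conjugation, then $a_{\alpha\beta}=a_{\beta\alpha}$ and $J\cV_Q=\cV_Q$ give
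\begin{equation}\label{E:sym}
P_Q^*=JP_QJ.
\end{equation}

\begin{lem}\label{L:cube}
There is a real function $v_Q$ on $Q\cap\Omega$ such that $\|v_Q\|_{L^\infty}\leq1/\ell$ and
\[
\|(P_Q+W_0+v_Q-z)^{-1}\|\leq\ell^{2n}.
\]
\end{lem}

\begin{proof}
1. Let $G_0:=(P_Q+W_0+1)^{-1}$. By \eqref{E:coer} and \eqref{E:schatten} with $b=\mathbf 1_Q$, we have $\tr|G_0|^n\leq C\ell^d$. For complex $v\in L^\infty(Q\cap\Omega)$ set
\[
f(v):=\det{}_n\big(I+(v-\zeta)G_0\big).
\]
Here $\det_n$ is the usual regularized determinant. It is holomorphic, vanishes exactly at non-invertible operators, and satisfies $\log|\det_n(I+S)|\leq C\tr|S|^n$ \cite[Chapter 9]{Simon}. Thus $f(v)=0$ if and only if $z$ is an eigenvalue of $P_Q+W_0+v$, and $\log|f(v)|\leq C\ell^d$ for $\|v\|_{L^\infty}\leq13$. Put
\[
\cM(r):=\sup\{|f(v)|;\ v\text{ real},\ \|v\|_{L^\infty}\leq r\}.
\]
We apply Lemma \ref{L:cartan} to the restriction of $f$ to constants, with $t_*=\zeta$ and $\rho=10$, noting that $f(\zeta)=1$. Averaging the resulting lower bound over real $|t|\leq1/(2\ell)$ gives $\log\cM(1/(2\ell))\geq-C\ell^d\log\ell$. Hence there is an integer $B$, with $2\leq B\leq C\ell^d\log\ell$, such that
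\begin{equation}\label{E:growth}
|f(v)|\leq e^B\cM(1/(2\ell))\qquad\text{for all complex }v\text{ with }\|v\|_{L^\infty}\leq1.
\end{equation}

2. Divide $[1/(2\ell),1/\ell]$ into $B$ intervals of length $r_0:=1/(2\ell B)$. By \eqref{E:growth}, one of them, $[r,r+r_0]$, satisfies $\cM(r+r_0)\leq e\cM(r)$. Choose a real $v_Q$ with $\|v_Q\|_{L^\infty}\leq r$ and $|f(v_Q)|\geq\cM(r)/2$.

Let $w=w_1+iw_2$, with $w_1,w_2$ real and $\|w\|_{L^\infty}\leq r_0/(2B)$, and consider $g(s):=f(v_Q+w_1+sw_2)$ for $|s|\leq B$. We have $|g|\leq e\cM(r)$ on the real diameter and $|g|\leq e^B\cM(r)$ on the whole disc. In the upper half-disc, the semicircle has harmonic measure $\frac4\pi\arctan\frac1B\leq\frac2B$ at the point $i$. By subharmonicity of $\log|g|$,
\[
|f(v_Q+w)|=|g(i)|\leq e^3\cM(r)\leq2e^3|f(v_Q)|.
\]
The Schwarz lemma on complex lines through $v_Q$ now gives
\begin{equation}\label{E:zerofree}
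f(v_Q+w)\neq0\qquad\text{for all complex }w\text{ with }\|w\|_{L^\infty}\leq c/(\ell B^2).
\end{equation}

3. Let $H:=P_Q+W_0+v_Q-z$, $G:=H^{-1}$ and $s:=\|G\|$. By \eqref{E:sym}, the antilinear operator $A:=GJ$ satisfies $A^2=GG^*$. As $G$ is compact, there is $u_0\neq0$ with $A^2u_0=s^2u_0$. Take $u:=Au_0+su_0$ if this vector is nonzero, and $u:=iu_0$ otherwise. In both cases $Au=su$, that is, $Hu=\bar u/s$.

Define $w:=-\bar u/(su)$ where $u\neq0$, and $w:=0$ elsewhere. Then $(H+w)u=0$ and $\|w\|_{L^\infty}=1/s$. By \eqref{E:zerofree}, $s\leq C\ell B^2\leq C\ell^{2d+1}\log^2\ell\leq\ell^{2n}$.
\end{proof}

\subsection{Gluing the cells}
Define $W:=W_0+v_Q$ on each $Q\cap\Omega$, and $W:=0$ outside $\Omega$. Then
\begin{equation}\label{E:W}
\|W\|_{L^\infty}\leq5,\qquad\|W\|_{L^n}\leq C\ell^{-1/(2n)},\qquad\re(W-z)\geq1\ \text{ a.e. on }\Sigma_{6n+1}.
\end{equation}

\begin{lem}\label{L:glue}
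The operator $P_h^0+W-z$ is invertible, and its inverse has norm at most $C\ell^{2n}$ from $L^2$ to $\cV$.
\end{lem}

\begin{proof}
Since the resolvent of $P^0_h$ is compact, it suffices to show that $\|u\|_h\leq C\ell^{2n}\|f\|$ when $(P_h^0+W-z)u=f$. For $0\leq j\leq6n$ choose $\chi_j\in C_c^\infty(\bigcup_QQ(j);[0,1])$, equal to $1$ on every $Q(j+1)$, with $|(h\partial)^\alpha\chi_j|\leq C\ell^{-1/2}$ for $1\leq|\alpha|\leq m$. Let $x_j:=\|\,|u|_h\|_{L^2(\Sigma_j)}$.

1. Let $1\leq j\leq6n$ and $\theta:=1-\chi_j$. The function $\theta u$ vanishes outside $\Sigma_{j+1}$. By \eqref{E:coer}, \eqref{E:W} and \eqref{E:comm},
\[
c\|\theta u\|_h^2\leq\re\big(\fa^0_h(\theta u,\theta u)+\langle(W-z)\theta u,\theta u\rangle\big)\leq|\langle f,\theta^2u\rangle|+C\ell^{-1/2}x_{j+1}\|\theta u\|_h.
\]
Hence $x_j\leq\|\theta u\|_h\leq C\|f\|+C\ell^{-1/2}x_{j+1}$. Iterating,
\begin{equation}\label{E:wall}
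x_1\leq C\|f\|+C\ell^{-3n}\|u\|_h.
\end{equation}

2. Fix $Q$. The function $\chi:=\mathbf 1_Q\chi_0$ is smooth, and $\chi u\in\cV_Q$. Let $v\in\cV_Q$ solve $(P_Q+W-z)^*v=\chi u$. Lemma \ref{L:cube} and \eqref{E:coer} give $\|v\|_h\leq C\ell^{2n}\|\chi u\|$. By \eqref{E:comm},
\begin{align*}
\|\chi u\|^2&=\fa^0_h(\chi u,v)+\langle(W-z)\chi u,v\rangle
=\langle f,\chi v\rangle+\fa_h^0(\chi u,v)-\fa_h^0(u,\chi v)\\
&\leq C\big(\|f\|_{L^2(Q\cap\Omega)}+\|\,|u|_h\|_{L^2(Q\cap\Sigma_1)}\big)\|v\|_h.
\end{align*}
We divide by $\|\chi u\|$, square, and sum over $Q$, which gives $\|\chi_0u\|\leq C\ell^{2n}(\|f\|+x_1)$.

3. We have $\|u\|\leq\|\chi_0u\|+x_1$, and $\|u\|_h\leq C(\|f\|+\|u\|)$ by \eqref{E:coer}. With \eqref{E:wall} this yields $\|u\|_h\leq C\ell^{2n}\|f\|+C\ell^{-n}\|u\|_h$, and the last term is absorbed.
\end{proof}

\subsection{Smoothing}
\begin{proof}[Proof of Proposition \ref{P:reg}]
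Let $G:=(P_h^0+W-z)^{-1}$. The formula $G=T^0+G(\zeta-W)T^0$ extends $G$ to an inverse of $P^0_h+W-z:\cV\to\cV^*$, of norm at most $C\ell^{2n}=Ch^{-1/2}$.

Let $K$ be the product Fej\'er kernel on $\T$ of degree $\lfloor h^{-4}\rfloor$. It is an even probability density with $\int|y|K(y)\,dy\leq Ch^4|\log h|$. Set $\tW:=K*W$. Its norms satisfy the stated bounds by \eqref{E:W}.

For $u,v\in\cV$, the function $U:=\mathbf 1_\Omega u\bar v$ has total variation on $\T$ at most
\[
C\|u\|_{H^1}\|v\|_{H^1}\leq Ch^{-2}\|u\|_h\|v\|_h.
\]
This is immediate in the Dirichlet case. On a Lipschitz domain it follows from the trace theorem $W^{1,1}(\Omega)\to L^1(\partial\Omega)$. Therefore
\[
\Big|\int_\Omega(W-\tW)u\bar v\Big|=\Big|\int_\T W\,(U-K*U)\Big|\leq Ch^2|\log h|\,\|u\|_h\|v\|_h.
\]
So $P_h+\tW+q$ differs from $P^0_h+W$ by $\mathcal O(h)$ as a map $\cV\to\cV^*$, and a Neumann series finishes the proof.
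\end{proof}

\section{Freezing of rough coefficients}\label{S:freeze}

\subsection{The normal model}
We now use a different grid, of side $\sqrt{h/d}$. An open cube $Q$ of this grid is \emph{good} if it contains a point $x_Q\in\Omega$ with
\[
|\log\sqrt h|\,\osc(x_Q,\sqrt h)\leq\omega_h^{1/2}.
\]
In that case $Q\subset B(x_Q,\sqrt h)\subset\Omega$. From now on $Q$ runs over the good cubes. Let $\Omega'$ be their union and $\Omega'':=\Omega\setminus\Omega'$. Markov's inequality gives
\begin{equation}\label{E:bad}
|\Omega''|\leq\omega_h^{1/2}.
\end{equation}
For $x\in Q$ put $b(x):=h^{1/4}+\sum_{|\alpha|=|\beta|=m}|a_{\alpha\beta}(x)-a_{\alpha\beta}(x_Q)|$. Then $b\leq C$ and
\begin{equation}\label{E:eta}
\frac1{|Q|}\int_Qb\leq C\eta,\qquad\eta:=h^{1/4}+\frac{\omega_h^{1/2}}{|\log h|}.
\end{equation}
Since $\omega_h\geq\sqrt h$, we have $\eta\leq2\omega_h^{1/2}$ and $\eta|\log h|\leq C\omega_h^{1/4}$.

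Let $N$ be the operator on $L^2(\Omega')$ given by
\[
N:=\bigoplus_Q\big(p(x_Q,hD)+1\big)^{-1},
\]
with periodic conditions on each cube. It is diagonal in the orthonormal basis $|Q|^{-1/2}\mathbf 1_Qe^{ix\cdot\xi/h}$, $\xi\in2\pi\sqrt{dh}\,\Z^d$, with eigenvalues $(p(x_Q,\xi)+1)^{-1}$. In particular $\|N\|\leq1$. For fixed $R\geq1$ there are $\mathcal O(h^{-d})$ pairs $(Q,\xi)$ with $|\xi|\leq R$.

Choose $\chi\in C_c^\infty(\Omega';[0,1])$, equal to $1$ at the points of $\Omega'$ at distance at least $h^{3/4}$ from the grid, with $|(h\partial)^\alpha\chi|\leq Ch^{1/4}$ for $1\leq|\alpha|\leq m$. We define
\[
S:=\chi T^0\chi-N\chi^2\ \text{ on }L^2(\Omega'),\qquad T'':=\mathbf 1_{\Omega''}T^0\mathbf 1_{\Omega''}\ \text{ on }L^2(\Omega'').
\]
Note that $\|N+S\|\leq3$.

\begin{lem}\label{L:split}
We have $\|T-(N+S)\oplus T''\|_{(n)}\leq Ch^{1/(4n)}$ and $\|T''\|_{(n)}^n\leq C\omega_h^{1/2}$.
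\end{lem}

\begin{proof}
The second bound follows from \eqref{E:schatten} and \eqref{E:bad}. For $u=T^0f$ and $v=(T^0)^*g$ we have
\[
\langle[\chi,T^0]f,g\rangle=\fa^0_h(\chi u,v)-\fa_h^0(u,\chi v),
\]
so $\|[\chi,T^0]\|\leq Ch^{1/4}$ by \eqref{E:comm}. We use the inequality $\|A\|_{(n)}^n\leq\|A\|\,\|A\|_{(n-1)}^{n-1}$ and \eqref{E:schatten}. They show that $[\chi,T^0]$ and $T-T^0$ are $\mathcal O(h^{1/(4n)})$ for $\|\cdot\|_{(n)}$.

The set $\Omega'\cap\{\chi\neq1\}$ has measure $\mathcal O(h^{1/4})$. By \eqref{E:kss} and \eqref{E:schatten}, applied also to adjoints, the same bound holds for $(\mathbf 1_{\Omega'}-\chi)T^0$, $T^0(\mathbf 1_{\Omega'}-\chi)$ and $N(1-\chi^2)$. It therefore holds for $[\mathbf 1_{\Omega'},T^0]$, hence for the off-diagonal blocks of $T^0$, and for the difference between $\mathbf 1_{\Omega'}T^0\mathbf 1_{\Omega'}$ and $N+S=\chi T^0\chi+N(1-\chi^2)$.
\end{proof}

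Define $B_1,B_2$, from $L^2(\Omega')$ to a finite sum of copies of this space, by
\[
B_1f:=\big(b^{1/2}(h\partial)^\alpha Nf\big)_{|\alpha|\leq m},\qquad B_2g:=\big(b^{1/2}(h\partial)^\alpha N^*g\big)_{|\alpha|\leq m},
\]
the derivatives being taken in each cube.

\begin{lem}\label{L:factor}
We have $S=B_2^*KB_1$ for some operator $K$ with $\|K\|\leq C$. Moreover $\|S\|_{(n)}\leq C\omega_h^{1/(2n)}$.
\end{lem}

\begin{proof}
Let $\fp(u,v):=\sum_Q\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}(x_Q)\int_Q(h\partial)^\alpha u\,\overline{(h\partial)^\beta v}$. For $u,v$ of class $H^m$ on each good cube, Leibniz' rule gives
\begin{equation}\label{E:frozen}
|\fp(\chi u,v)-\fa_h^0(u,\chi v)|+|\fp(u,\chi v)-\fa_h^0(\chi u,v)|\leq C\int_{\Omega'}b\,|u|_h|v|_h.
\end{equation}
Let $f,g\in L^2(\Omega')$, and put $u_0:=Nf$, $v_0:=N^*g$ and $u:=T^0\chi f$. For $\psi\in\cV$, the function $\chi\psi$ is periodic on each cube, so
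\[
\fa_h^0(u-\chi u_0,\psi)+\langle u-\chi u_0,\psi\rangle=\fp(u_0,\chi\psi)-\fa_h^0(\chi u_0,\psi).
\]
Taking $\psi=u-\chi u_0$ and using \eqref{E:coer} and \eqref{E:frozen}, we get $\|u-\chi u_0\|_h\leq C\|b\,|u_0|_h\|\leq C\|B_1f\|$. It follows that $\|b^{1/2}|u|_h\|_{L^2(\Omega')}\leq C\|B_1f\|$. Next,
\[
\langle Sf,g\rangle=\langle\chi u,g\rangle-\langle\chi f,\chi v_0\rangle=\fp(\chi u,v_0)-\fa_h^0(u,\chi v_0).
\]
By \eqref{E:frozen}, $|\langle Sf,g\rangle|\leq C\|B_1f\|\,\|B_2g\|$, which is equivalent to the factorization. Finally $\|B_2\|\leq C$. Since $2m-|\alpha|\geq1$, \eqref{E:kss} gives $\|B_1\|_{(n)}^n\leq C\int b^{n/2}\leq C\eta$.
\end{proof}

\subsection{Counting small singular values}
The next estimate is linear in $\eta$. This is why a single logarithm suffices in Assumption \ref{A2}.

\begin{prop}\label{P:count}
For $0<s\leq1/4$,
\[
h^d\int_\D\cN(I-\zeta N,2s)\,dz\leq Cs^2,\qquad h^d\int_\D\cN\big(I-\zeta(N+S),s\big)\,dz\leq C(s^2+\eta).
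\]
\end{prop}

\begin{proof}
The operator $A:=I-\zeta N$ is diagonal, with eigenvalues $(p(x_Q,\xi)-z)/(p(x_Q,\xi)+1)$. Let $\Pi$ be the projection onto the basis vectors with $|\xi|\leq R$. For a large constant $R$ we have $|A|\geq1/2$ on the range of $I-\Pi$. Each of the remaining $\mathcal O(h^{-d})$ eigenvalues has modulus less than $2s$ only for $z$ in a disc of radius $Cs$. This gives the first bound.

We may assume that $A$ is invertible, since this excludes finitely many $z\in\D$. Let $\widetilde A$ be obtained from $A$ by replacing the eigenvalues of modulus less than $2s$ by $2s$. Write $\widetilde A=U|\widetilde A|$ with $U$ diagonal and unitary. Fix a constant $\varepsilon>0$ with $3\|K\|\varepsilon^2\leq1/2$. Increasing $R$ if necessary, we have
\[
\|B_i|\widetilde A|^{-1/2}(I-\Pi)\|\leq CR^{-m}\leq\varepsilon/2,\qquad i=1,2.
\]
The basis vectors have constant modulus on their cubes. By \eqref{E:eta}, the Hilbert--Schmidt norms therefore satisfy
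\[
\sum_{i=1,2}\|B_i|\widetilde A|^{-1/2}\Pi\|_{\mathrm{HS}}^2\leq\Upsilon(z):=C\eta\sum_Q\sum_{|\xi|\leq R}\frac1{|p(x_Q,\xi)-z|},
\]
and $h^d\int_\D\Upsilon\,dz\leq C\eta$.

Hence $B_i|\widetilde A|^{-1/2}$ is the sum of an operator of norm at most $\varepsilon$ and an operator of rank at most $4\Upsilon/\varepsilon^2$. By Lemma \ref{L:factor}, $\zeta|\widetilde A|^{-1/2}S|\widetilde A|^{-1/2}$ is then the sum of an operator $S_0$ with $\|S_0\|\leq1/2$ and an operator of rank at most $C\Upsilon$. So $I-\zeta(N+S)$ differs from
\[
|\widetilde A|^{1/2}(U-S_0)|\widetilde A|^{1/2}
\]
by an operator of rank at most $\cN(A,2s)+C\Upsilon$. The displayed operator has an inverse of norm at most $1/s$. The min-max principle gives $\cN(I-\zeta(N+S),s)\leq\cN(A,2s)+C\Upsilon$, and we integrate over $z$.
\end{proof}

\section{Estimates of logarithmic potentials}\label{S:log}

Let $\delta:=h^{1/(24n^2)}=h^{3\gamma}$. For $z\in\D$ we define the random, truncated and model potentials
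\[
\phi_V(z):=\cL_0\big(\Phi((\zeta-h^{2m}V)T)\big),\qquad\phi^s(z):=\cL_s(\Phi(\zeta T)),\qquad\phi_N(z):=\cL_0(\Phi(\zeta N)).
\]
We also set
\[
\fm(z):=\delta+h^d\cN(\Phi(\zeta T),\delta).
\]

\subsection{Comparison of \texorpdfstring{$\phi^\delta$ and $\phi_N$}{the truncated and model potentials}}

\begin{prop}\label{P:det}
We have
\[
\int_\D|\phi^\delta-\phi_N|\,dz+|\log h|\int_\D\fm\,dz\leq C\omega_h^{3\gamma}.
\]
\end{prop}

\begin{proof}
We claim that for $\delta\leq s\leq\sqrt\delta$,
\begin{equation}\label{E:claim}
\int_\D|\phi^s-\phi_N|\,dz\leq C\big(\omega_h^{1/(4n)}+\delta\big).
\end{equation}
The proposition follows from this claim. Indeed, \eqref{E:L1} gives $\frac12|\log\delta|\,(\fm-\delta)\leq\phi^{\sqrt\delta}-\phi^\delta$, and $\delta|\log h|\leq Ch^{3\gamma/2}\leq C\omega_h^{3\gamma}$.

1. Put $X':=\Phi(\zeta(N+S))$, $X'':=\Phi(\zeta T'')$ and $X_N:=\Phi(\zeta N)$. By Lemma \ref{L:split}, \eqref{E:lip} and \eqref{E:L2},
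\[
|\phi^s-\cL_s(X')-\cL_s(X'')|\leq Ch^{1/(4n)}/\delta\leq C\delta.
\]

2. For $|\zeta|\leq3$, \eqref{E:L3} and Lemma \ref{L:split} give
\[
\cL_0(X'')\leq\cL_s(X'')\leq C\|T''\|_{(n)}^n\leq C\omega_h^{1/2}.
\]
The function $\zeta\mapsto\cL_0(X'')$ is subharmonic and vanishes at $\zeta=0$. Its integral over $|\zeta|\leq3$ is therefore nonnegative, and so is that of $\cL_s(X'')$. This disc contains $\D+1$, hence
\[
\int_\D|\cL_s(X'')|\,dz\leq C\omega_h^{1/2}.
\]

3. Let $s_1:=\max(\omega_h^{1/(4n)},\sqrt\delta)$, which tends to $0$ with $h$. By \eqref{E:theta}, $\cN(\Phi(A),t)\leq\cN(I-A,Ct)$ if $\|A\|\leq18$ and $t\leq s_1$. So \eqref{E:L1} and Proposition \ref{P:count} give
\[
\int_\D|\cL_s(X')-\cL_{s_1}(X')|\,dz\leq C(s_1^2+\eta|\log h|),\qquad\int_\D|\cL_{s_1}(X_N)-\phi_N|\,dz\leq Cs_1^2.
\]
By Lemma \ref{L:factor}, \eqref{E:lip} and \eqref{E:L2},
\[
|\cL_{s_1}(X')-\cL_{s_1}(X_N)|\leq C\omega_h^{1/(2n)}/s_1\leq C\omega_h^{1/(4n)}.
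\]
Since $\eta|\log h|\leq C\omega_h^{1/4}$, these bounds add up to \eqref{E:claim}.
\end{proof}

\subsection{Comparison of \texorpdfstring{$\phi_V$ and $\phi^\delta$}{the random and truncated potentials}}
Let $\cE_h$ be the event $\{\|V\|_{L^\infty}\leq1/h\}$. On this event, $\|h^{2m}V\|_{L^\infty}\leq h$.

\begin{prop}\label{P:rand}
On $\cE_h$, outside an event of probability at most $Ch$,
\[
\int_\D|\phi_V-\phi^\delta|\,dz\leq C\omega_h^{2\gamma}.
\]
\end{prop}

\begin{proof}
Fix $z\in\D$, let $\tW$ be given by Proposition \ref{P:reg}, and put $M:=h^{-d}\fm(z)$. The operator $X:=\Phi(\zeta T)$ has index zero, so $X=U|X|$ with $U$ unitary. Let $Y:=U\max(|X|,\delta)$. Then
\[
\|Y\|\leq C,\qquad\|Y^{-1}\|\leq1/\delta,\qquad\tr|Y-X|\leq\delta M,\qquad h^d\log|\det Y|=\phi^\delta(z).
\]
Given $q$ with $\|q\|_{L^\infty}\leq h$, define for $t\in\C$
\[
S_t:=(\zeta-q-t\tW)T,\qquad Z(t):=Y^{-1}\Phi(S_t),\qquad F(t):=\det Z(t).
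\]
The function $F$ is entire.

1. \emph{Upper bound on a large disc.} Let $\rho:=\delta^{-1/n_0}$ and $|t-1|\leq\rho$. Since $\|\tW\|_{L^n}\leq C\delta^3$, \eqref{E:schatten} gives $\|S_t-\zeta T\|_{(n)}\leq C\rho\delta^3\leq C$. Also $\|S_t\|\leq C\rho$. By \eqref{E:lip}, $\|\Phi(S_t)-X\|_{(1)}\leq C\rho^{n_0}\delta^3=C\delta^2$. Therefore
\begin{equation}\label{E:upper}
\log|F(t)|\leq\tr|Z(t)-I|\leq CM,\qquad|t-1|\leq\rho.
\end{equation}

2. \emph{Lower bound at $t=1$.} We have $\|S_1\|\leq18$ and
\[
(I-S_1)^{-1}=I+(\zeta-q-\tW)(P_h+\tW+q-z)^{-1}.
\]
Proposition \ref{P:reg} and \eqref{E:theta} give $\|Z(1)^{-1}\|\leq Ch^{-1/2}$. Write the eigenvalues of $Z(1)$ as $1+\beta_j$. Then $|1+\beta_j|\geq c\sqrt h$, and $\sum|\beta_j|\leq CM$ by \eqref{E:upper} and Weyl's inequality. At most $CM$ of the $\beta_j$ have modulus larger than $1/2$, and the others satisfy $\log|1+\beta_j|\geq-2|\beta_j|$. Hence
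\[
\log|F(1)|\geq-CM|\log h|.
\]

3. \emph{Lower bound near $t=0$.} We apply Lemma \ref{L:cartan} with $t_*=1$ and $B=CM|\log h|$. Since $\log\rho$ is a fixed multiple of $|\log h|$, we obtain $J\leq CM$ points $t_j$ such that
\begin{equation}\label{E:lower}
\log|F(t)|\geq-CM|\log h|+\sum_{j=1}^J\log|t-t_j|,\qquad|t|\leq1.
\end{equation}

4. \emph{Averaging.} Write $\kappa_h:=\kappa(h^{-4})$. Let $\varepsilon:=h^{C_1\kappa_h}$, and set $y_k:=\varepsilon h^{-2m}w_k/\sigma_k$ for $|k|\leq h^{-4}$ and $y_k:=0$ otherwise. Since $\sum w_k^2\leq25$, Assumption \ref{A3} gives $\|y\|_{\ell^2}\leq1$ if the constant $C_1$ is large.

Let $g=(g_k)$ belong to $\cE_h$, and take $q=h^{2m}V$. Replacing $g$ by $g+sy$, $s\in\R$, adds $s\varepsilon\tW$ to $q$. The corresponding value of $\phi_V(z)-\phi^\delta(z)$ is thus $h^d\log|F(\varepsilon s)|$. Moreover
\[
\log|\varepsilon s-t_j|\geq\log(\varepsilon h)-\log^+\frac h{|s-t_j/\varepsilon|},\qquad\int_\R\log^+\frac h{|s-t_j/\varepsilon|}\,ds\leq2h.
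\]
By \eqref{E:upper} and \eqref{E:lower}, for a large constant $C_2$ the function
\[
\Xi_z(g):=\big(|\phi_V(z)-\phi^\delta(z)|-C_2\kappa_h|\log h|\,\fm(z)\big)_+
\]
satisfies $\int_{-1}^1\Xi_z(g+sy)\,ds\leq Ch\,\fm(z)$ for all $g\in\cE_h$. Lemma \ref{L:gauss} gives
\[
\mathbb E[\mathbf 1_{\cE_h}\Xi_z]\leq Ch\,\fm(z).
\]
The function $\Xi_z(g)$ does not involve $\tW$, and it is jointly measurable in $(z,g)$. By Fubini's theorem and Markov's inequality, $\int_\D\Xi_z\,dz\leq\int_\D\fm\,dz$ on $\cE_h$, outside an event of probability $Ch$. In that case Proposition \ref{P:det} gives
\[
\int_\D|\phi_V-\phi^\delta|\,dz\leq C\kappa_h|\log h|\int_\D\fm\,dz\leq C\kappa_h\,\omega_h^{3\gamma}.
\]
Finally $\kappa_h\leq C\omega_h^{-\gamma}$ by Assumption \ref{A3}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Consider the measures
\[
\mu_h:=h^d\sum_j\delta_{h^{2m}\lambda_j},\qquad\nu_h:=h^d\sum_{Q,\xi}\delta_{p(x_Q,\xi)},
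\]
where $\delta_w$ is the Dirac mass at $w$. We have $\Delta\phi_N=2\pi\nu_h$ in $\D$. On $\cE_h$, Lemma \ref{L:zeros} gives $\Delta\phi_V=2\pi\mu_h$ in $\D$. Both measures have mass at most $C$ in $\D$. For $\mu_h$ this follows from Weyl's inequality
\[
h^d\sum_j|1+h^{2m}\lambda_j|^{-n}\leq\|T(I+h^{2m}VT)^{-1}\|_{(n)}^n\leq C.
\]

1. Restrict $h$ to the powers of $1/2$. Almost surely, $\cE_h$ holds for all small $h$. By Propositions \ref{P:det} and \ref{P:rand} and the Borel--Cantelli lemma, almost surely, for all small dyadic $h$,
\[
\int_\D|\phi_V-\phi_N|\,dz\leq C\omega_h^{2\gamma}.
\]
Fix such a realization, and let $\varphi$ be as in the theorem. Mollifying at scale $\omega_h^\gamma$ gives $\psi\in C_c^\infty(\D)$ with $|\psi-\varphi|\leq\omega_h^\gamma$ and $|\Delta\psi|\leq C\omega_h^{-\gamma}$. Hence
\begin{equation}\label{E:final1}
\Big|\int\varphi\,d(\mu_h-\nu_h)\Big|\leq C\omega_h^\gamma+\frac1{2\pi}\Big|\int_\D(\phi_V-\phi_N)\Delta\psi\,dz\Big|\leq C\omega_h^\gamma.
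\end{equation}

2. The functions $\xi\mapsto\varphi(p(x,\xi))$ are uniformly Lipschitz and vanish outside a fixed ball. Comparing a Riemann sum with its integral, and then using \eqref{E:eta}, we find for each good cube
\begin{align*}
h^d\sum_\xi\varphi(p(x_Q,\xi))&=\frac{|Q|}{(2\pi)^d}\int\varphi(p(x_Q,\xi))\,d\xi+\mathcal O(\sqrt h\,|Q|)\\
&=\frac1{(2\pi)^d}\int_Q\int\varphi(p(x,\xi))\,d\xi\,dx+\mathcal O(\eta|Q|).
\end{align*}
Summing over $Q$ and using \eqref{E:bad},
\begin{equation}\label{E:final2}
\Big|\int\varphi\,d(\nu_h-\mu)\Big|\leq C\omega_h^{1/2}.
\end{equation}

3. Given a large $\lambda$, choose the dyadic $h$ with $\theta:=\lambda h^{2m}\in(2^{-2m},1]$. The function $\varphi_\theta(z):=\theta\varphi(z/\theta)$ is again $1$-Lipschitz and vanishes outside the unit disc. By the homogeneity of $\mu$,
\[
\lambda^{-\frac d{2m}}\sum_j\varphi(\lambda_j/\lambda)-\int\varphi\,d\mu=\theta^{-1-\frac d{2m}}\int\varphi_\theta\,d(\mu_h-\mu).
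\]
We apply \eqref{E:final1} and \eqref{E:final2} to $\varphi_\theta$. Since $\omega$ is nondecreasing and $\sqrt h\leq\lambda^{-1/4m}$, the theorem follows. \qed

\begin{proof}[Proof of Corollary \ref{C:count}]
After replacing $\lambda$ by a fixed multiple, Theorem \ref{T:main} applies to every compactly supported Lipschitz function. So $\lambda^{-d/2m}\sum_j\delta_{\lambda_j/\lambda}$ almost surely converges vaguely to $\mu$, which gives \eqref{E:weyl}. For the unit disc, bound its indicator function above and below by $1/s$-Lipschitz functions which differ only on $||z|-1|\leq s$. By homogeneity, this annulus has $\mu$-measure $\mathcal O(s)$. We then take $s=\omega(\lambda^{-1/4m})^{\gamma/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:smooth}]
Take $\kappa(t):=d+1+\omega(\min(\frac12,t^{-1/8}))^{-\gamma}$ and $\sigma_k:=(2+|k|)^{-\kappa(|k|)}$. Assumption \ref{A3} holds. Since $\kappa(t)\to\infty$, the potential $V$ is almost surely smooth. Apply Corollary \ref{C:count} to $P+V_0$, which has the same leading part as $P$. This gives the first assertion, and prevalence is its special case $V_0\in C^\infty(\T;\R)$. The potentials $V/j$, $j\geq1$, also satisfy Assumption \ref{A3}, and $V_0+V/j\to V_0$, which gives density.
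\end{proof}

\appendix
\section{Two elementary lemmas}

The first lemma is a standard consequence of the inequalities of Jensen and Harnack.

\begin{lem}\label{L:cartan}
Let $F$ be entire, $|t_*|\leq3$, $\rho\geq10$ and $B>0$. Suppose that $\log|F|\leq B$ on $|t-t_*|\leq\rho$ and that $\log|F(t_*)|\geq-B$. Then there are $J\leq2B/\log(\rho/5)$ points $t_j\in\C$ such that, with an absolute constant $C$,
\[
\log|F(t)|\geq-CB+\sum_{j=1}^J\log|t-t_j|,\qquad|t|\leq1.
\]
\end{lem}

\begin{proof}
Let $t_1,\dots,t_J$ be the zeros of $F$ in $|t-t_*|\leq5$, with multiplicity. Jensen's formula gives the bound on $J$. Let $G:=F/\prod_j(t-t_j)$. On $|t-t_*|=10$ we have $|t-t_j|\geq1$, so $\log|G|\leq B$ inside this circle. Also $\log|G(t_*)|\geq-B-J\log5\geq-CB$. The function $B-\log|G|$ is nonnegative and harmonic in $|t-t_*|<5$. By Harnack's inequality it is at most $CB$ in $|t-t_*|\leq4$, and this disc contains $|t|\leq1$.
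\end{proof}

\begin{lem}\label{L:gauss}
Let $g$ be a sequence of independent real standard Gaussian variables, and let $y$ be a finitely supported real sequence with $\|y\|_{\ell^2}\leq1$. Let $\Xi\geq0$ be measurable and let $\cE$ be an event. If $\int_{-1}^1\Xi(g+sy)\,ds\leq A$ for all $g\in\cE$, then $\mathbb E[\mathbf 1_\cE\Xi]\leq CA$ with an absolute constant $C$.
\end{lem}

\begin{proof}
We may assume that $a:=\|y\|_{\ell^2}>0$. Write $g=g^\perp+\tau y/a$, where $\tau$ is a standard Gaussian variable independent of $g^\perp$, and fix $g^\perp$. Partition $\R$ into intervals $I$ of length $a$. If $I$ contains a value of $\tau$ for which $g\in\cE$, the hypothesis at that point gives $\int_I\Xi\,d\tau\leq aA$. The other intervals do not contribute. The conditional expectation is therefore at most $A\sum_Ia\sup_{\tau\in I}e^{-\tau^2/2}\leq CA$.
\end{proof}

\end{document}
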